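\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\pro}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{The Two-Point Mirror Principle by Polynomial Division}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Cherveny's extension of the Lian--Liu--Yau mirror principle to one and two marked points. It applies to every concavex bundle on $\pro^n$ and to general multiplicative characteristic classes. After one localization, the proof comes down to the factor theorem for polynomials. It uses no linking or recursion at poles, no mirror transformations, and no quantum differential equation. As an application, the same division recovers the unmarked mirror theorem, so the hypergeometric formulas are obtained without quoting it.
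\end{abstract}

\section{Introduction}

Let $\Mb_{0,m}(\pro^n,d)$ be the moduli stack of degree $d$ stable maps from $m$-pointed genus-zero curves to $\pro^n$, with $n\ge1$; see \cite{FP}. A concavex bundle $V=V^+\oplus V^-$ on $\pro^n$ determines a bundle $V_d$ on this stack, with fiber $H^0(C,f^*V^+)\oplus H^1(C,f^*V^-)$. For a multiplicative characteristic class $b$, one would like to compute
\begin{equation}\label{gw}
\int_{\Mb_{0,m}(\pro^n,d)} b(V_d)\prod_{i=1}^m ev_i^*p^{k_i},
\end{equation}
where $p$ is the hyperplane class. When $b$ is the Euler class, these integrals include Gromov--Witten invariants of complete intersections and of local Calabi--Yau spaces.

Mirror symmetry predicts that such numbers come from hypergeometric series \cite{CDGP}. The case without insertions was settled by Givental \cite{Gi96} and by Lian, Liu and Yau \cite{LLY}. The latter push $b(V_d)$ to a projective space $N_d$, where the resulting classes obey quadratic relations and are called Euler data. Cherveny \cite{Ch} carried this over to $m=1$ and $m=2$. He showed that normalized Euler data extends to marked Euler data by a differential recursion, that this extension computes the one-point data of $V$, and that gluing gives the two-point data \cite[Theorems 4.5, 5.2, 5.3]{Ch}. We prove all three statements, as Theorems \ref{extension}, \ref{one} and \ref{two}.

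Two kinds of proof are known. The first controls both a polynomiality property and the behavior at certain special values of the equivariant weights, and tracks them through a list of transformations. This is the method of \cite{Ch}, of Zinger's earlier work on hypersurfaces \cite{Z}, and of \cite{PZ,Po}. The second is shorter and appeals to the general structure of genus-zero theory. One combines the quantum differential equation with Birkhoff factorization \cite{CG,GT}; related routes use relations among divisors on the moduli space \cite{LP}, or the unitarity of the fundamental solution \cite[Section 5]{CK}. These arguments compute the generating series of a geometric theory. A localization is still needed to turn the answer into a statement about classes on $N_d$.

We show that this localization is the only geometry required. Section 2 fixes notation. In Section 3 we localize once, on the space with two markings, and then prove uniqueness by dividing a class on $N_d$ by the linear forms at which it vanishes. In Section 4 we extend arbitrary Euler data by multiplying by linear forms. The mirror theorems follow at once in Section 5. Section 6, which is not needed for them, treats the unmarked series that \cite{Ch} takes from \cite{LLY}.

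Our contribution is the division argument and the steps it removes. The other ingredients have precedents. The localization is that of \cite{Gi96,LLY,Ch}. The product $\star$ below is the Lagrange map of \cite{LLY}, in the two-argument form found in \cite[Section 2]{Z} and \cite{Ch}. Bertram and Kley \cite{BK} already saw that a polynomiality relation determines two-point invariants. The action of differential operators on the cohomology of the spaces $N_d$ is Givental's \cite{Gi95}, as developed by Iritani \cite{Ir1}; its compatibility with polynomiality is also used in \cite{Z,Ch}. Removing polynomial parts degree by degree is the usual Birkhoff procedure \cite{CG}.

\section{Preliminaries}

\subsection{Localization}

Let $T=(\C^*)^{n+1}$ act on $\pro^n$ with weights $\lambda_0,\dots,\lambda_n$. We extend scalars in equivariant cohomology to the field $R=\C(\lambda_0,\dots,\lambda_n)$, adjoining any parameters on which $b$ depends. The cohomology of $\pro^n$ is then
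\[
H=R[p]/(w(p)),\qquad w(x)=\prod_{i=0}^n(x-\lambda_i),
\]
and the evaluations $p=\lambda_i$ identify $H$ with $R^{n+1}$.

Let a further $\C^*$ act on $\pro^1$, with tangent weight $\hbar$ at $0=[0,1]$ and $-\hbar$ at $\infty=[1,0]$. Put $H(\hbar)=H\otimes_RR(\hbar)$ and $\cS=H(\hbar)[[q]]$, and write $G_d$ for the coefficient of $q^d$ in $G\in\cS$. A bar denotes the substitution $\hbar\mapsto-\hbar$. The symbol $O(\hbar^{-m})$ refers to the expansion of each coefficient at $\hbar=\infty$. Thus an element of $H(\hbar)$ is uniquely the sum of a \emph{polynomial part} in $H[\hbar]$ and a term $O(\hbar^{-1})$.

We use the functorial form of the localization theorem; see \cite{AB}, \cite{LLY} and \cite[Section 3]{BK}. Let $f:X\to Y$ be a $(\C^*\times T)$-equivariant morphism of smooth proper Deligne--Mumford stacks. If $Z$ is a $\C^*$-fixed component of $Y$ and $E$ is the $\C^*$-fixed locus over $Z$, then
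\begin{equation}\label{loc}
\frac{(f_*\omega)|_Z}{e(N_{Z/Y})}=(f|_E)_*\frac{\omega|_E}{e(N_{E/X})}
\end{equation}
as Laurent series in $\hbar^{-1}$, for every equivariant class $\omega$ on $X$.

\subsection{The Linear Model}

Let $N_d$ be the projective space of $(n+1)$-tuples of degree $d$ forms in the coordinates $z_0,z_1$ of $\pro^1$. Its equivariant cohomology is
\[
A_d=R[\hbar,\kappa]\Big/\Big(\prod_{r=0}^d w(\kappa-r\hbar)\Big).
\]
The $\C^*$-fixed components are $Z_r=\{[a\,z_0^rz_1^{d-r}]:[a]\in\pro^n\}\cong\pro^n$, for $0\le r\le d$. Restriction to $Z_r$ is the substitution $\kappa=p+r\hbar$, which we write as $X\mapsto X|_r$. Put
\[
\phi_s=\prod_{m=1}^s w(p-m\hbar).
\]
This class is invertible in $H(\hbar)$, and the normal bundle of $Z_r$ has Euler class $\overline{\phi_r}\,\phi_{d-r}$.

The ring $A_d$ is free over $R[\hbar]$, and by interpolation the restrictions identify $A_d\otimes_{R[\hbar]}R(\hbar)$ with $H(\hbar)^{d+1}$. The property of $A_d$ that drives our proof is the following: for $X\in A_d$ and $0\le s\le d$,
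\begin{equation}\label{div}
X|_1=\dots=X|_s=0\quad\Longrightarrow\quad X|_0\in\phi_s\,H[\hbar].
\end{equation}
Indeed, a polynomial representing $X$ vanishes at the distinct points $\kappa=\lambda_i+r\hbar$ with $1\le r\le s$. So it is divisible by $\prod_{r=1}^sw(\kappa-r\hbar)$ in $R[\hbar,\kappa]$, and we set $\kappa=p$.

\section{Euler Data with Markings}

Fix an invertible class $\Omega\in H$. The following definitions are those of \cite{Ch}, where the height $(l,k)$ is written $(k_1,k_2)=(k,l)$.

\begin{definition}
A family of classes $Q^{l,k}_d\in A_d$, with $d,l,k\ge0$, is \emph{$(1,1)$-Euler data} if $Q_0^{l,k}=\Omega p^{l+k}$ and
\begin{equation}\label{euler}
\Omega\cdot Q_d^{l,k}|_r=Q_r^{l,0}|_r\cdot Q_{d-r}^{0,k}|_0\qquad(0\le r\le d).
\end{equation}
Allowing only $l=0$, only $k=0$, or only $l=k=0$ defines $(0,1)$-, $(1,0)$- and $(0,0)$-Euler data, respectively. The \emph{hypergeometric series} of a sequence $Q=(Q_d)$ is
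\[
HG[Q]=e^{-pt/\hbar}\sum_{d\ge0}q^d\,\frac{Q_d|_0}{\phi_d},\qquad q=e^t.
\]
\end{definition}

For $F,G\in\cS$, define a sequence $F\star G$ with terms in $A_d\otimes_{R[\hbar]}R(\hbar)$ by
\begin{equation}\label{star}
(F\star G)_d|_r=\Omega\cdot\overline{\phi_rF_r}\cdot\phi_{d-r}G_{d-r}.
\end{equation}
Call it \emph{polynomial} if $(F\star G)_d\in A_d$ for all $d$. Euler data are precisely the polynomial families
\[
Q^{l,k}=F^{(l)}\star G^{(k)}\qquad\text{with}\quad F^{(l)}_0=p^l,\quad G^{(k)}_0=p^k.
\]
To see this, define $F^{(l)}$ and $G^{(k)}$ by $Q_d^{l,0}|_d=\Omega\,\overline{\phi_dF_d^{(l)}}$ and $Q_d^{0,k}|_0=\Omega\,\phi_dG^{(k)}_d$; then \eqref{euler} becomes \eqref{star}. Note also that
\begin{equation}\label{hg}
HG[F\star G]=\Omega\,\overline{F_0}\,e^{-pt/\hbar}\,G.
\end{equation}

\subsection{The Data of a Concavex Bundle}

Let $V=V^+\oplus V^-$ be a $T$-equivariant concavex bundle. This means that for each nonconstant genus-zero stable map $f:C\to\pro^n$, the bundle $f^*V^+$ is globally generated and $H^1(C,f^*V^+)=H^0(C,f^*V^-)=0$. Let $b$ be a multiplicative equivariant characteristic class with $b(V^\pm)$ invertible in $H$, and take $\Omega=b(V^+)/b(V^-)$.

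For $u,v\in\{0,1\}$ and $d>0$, let $M_d^{u,v}\subset\Mb_{0,u+v}(\pro^n\times\pro^1,(d,1))$ be the locus with $u$ markings over $0$ and $v$ markings over $\infty$. Each domain has one \emph{main component}, mapping isomorphically to $\pro^1$. There is an equivariant collapsing morphism $\varphi:M_d^{u,v}\to N_d$ \cite{Gi96,LLY}. It takes the tuple of forms defining the map on the main component, and multiplies it by a common zero of order $s$ wherever a tree of degree $s$ is attached. Pull $V_d$ back to $M_d^{1,1}$, let $ev_0$ and $ev_\infty$ be the two evaluations to $\pro^n$, and set
\[
\hat Q_d^{l,k}=\varphi_*\big(b(V_d)\,ev_0^*p^l\,ev_\infty^*p^k\big)\in A_d,\qquad \hat Q_0^{l,k}=\Omega p^{l+k}.
\]

The group $PGL_2$ is transitive on points, and on pairs of distinct points, of $\pro^1$. Hence $M_d^{u,v}$, like the ambient stack, is smooth with the irreducible domains dense, and it is transverse to the boundary strata. In particular the forgetful maps $M_d^{1,1}\to M_d^{u,v}$ are birational. By the projection formula, the classes that \cite{Ch} defines using $M_d^{0,0}$, $M_d^{0,1}$ and $M_d^{1,0}$ are therefore $\hat Q^{0,0}$, $\hat Q^{0,k}$ and $\hat Q^{l,0}$. So one computation covers all cases.

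With $\psi_1$ the cotangent class at the first marking of $\Mb_{0,2}(\pro^n,d)$, put
\begin{equation}\label{S}
S^{(k)}=p^k+\Omega^{-1}\sum_{d>0}q^d\,ev_{1*}\frac{b(V_d)\,ev_2^*p^k}{-\hbar-\psi_1}=p^k+O(\hbar^{-1}).
\end{equation}

\begin{lemma}[Factorization Lemma]\label{factor}
We have $S^{(k)}\in\cS$ and $\hat Q^{l,k}=S^{(l)}\star S^{(k)}$. In particular, $\hat Q$ is $(1,1)$-Euler data.
\end{lemma}

\begin{proof}
Let $d=r+s>0$. A $\C^*$-fixed point of $M_d^{1,1}$ over $Z_r$ has a main component that is constant in $\pro^n$, with a tree of degree $r$ over $0$ and a tree of degree $s$ over $\infty$. For $r,s>0$ these points form
\[
E=\Mb_{0,2}(\pro^n,r)\times_{\pro^n}\Mb_{0,2}(\pro^n,s).
\]
Here each tree is attached at its first marking, and $\varphi|_E$ is the common map $ev_1$. Since $E$ is a boundary stratum of $M_d^{1,1}$, its normal bundle is the sum of the two lines that smooth the nodes. Their Chern classes are $\hbar-\psi_1$ on the first factor and $-\hbar-\psi_1$ on the second. The normalization sequence of the domain gives $ev_1^*\Omega\cdot b(V_d)=b(V_r)\,b(V_s)$ on $E$. Thus \eqref{loc} reads
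\[
\frac{\hat Q_d^{l,k}|_r}{\overline{\phi_r}\,\phi_s}
=\Omega^{-1}\left(ev_{1*}\frac{b(V_r)\,ev_2^*p^l}{\hbar-\psi_1}\right)\left(ev_{1*}\frac{b(V_s)\,ev_2^*p^k}{-\hbar-\psi_1}\right)
=\Omega\,\overline{S^{(l)}_r}\,S^{(k)}_s.
\]
If $r=0$, the first tree and its node are absent. The marking over $0$ lies on the main component and contributes $p^l=S_0^{(l)}$, so the outer equality still holds. The case $s=0$ is the same. Taking $r=l=0$ shows that $S^{(k)}_d\in H(\hbar)$.
\end{proof}

\subsection{Uniqueness by Division}

\begin{lemma}[Division Lemma]\label{unique}
Let $F,G\in\cS$, with $F_0=1$. If $F\star G$ is polynomial and $G=O(\hbar^{-1})$, then $G=0$.
\end{lemma}

\begin{proof}
Suppose that $G_s=0$ for all $s<d$, and let $X=(F\star G)_d$. By \eqref{star}, we have $X|_1=\dots=X|_d=0$ and $X|_0=\Omega\phi_dG_d$. By \eqref{div}, $G_d$ is a polynomial in $\hbar$. Being $O(\hbar^{-1})$, it is zero.
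\end{proof}

\section{Hypergeometric Series}

This section is algebraic and concerns arbitrary Euler data.

\subsection{Differential Operators}

Let $D=p-\hbar\, q\,\partial_q$, so that $-\hbar\,\partial_t(e^{-pt/\hbar}G)=e^{-pt/\hbar}DG$. Since $Dq=q(D-\hbar)$, the operators
\[
L=\sum_{d\ge0}q^dc_d(D,\hbar),\qquad c_d\in R[x,\hbar],
\]
form a ring $\cD$ acting on $\cS$.

\begin{lemma}[Operator Lemma]\label{operator}
Let $F,G\in\cS$.
\begin{enumerate}
\item If $F\star G$ is polynomial, then so is $F\star LG$ for every $L\in\cD$.
\item If $G_0=1$, then for each $k\ge0$ there is $L_k\in\cD$ with $L_kG=p^k+O(\hbar^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $\kappa-d\hbar$ restricts to $p-(d-r)\hbar$ on $Z_r$, and $w(p)=0$. So \eqref{star} gives
\begin{equation}\label{action}
(F\star DG)_d=(\kappa-d\hbar)\,(F\star G)_d,\qquad
(F\star qG)_d=w(\kappa-d\hbar)\,(F\star G)_{d-1},
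\end{equation}
where the term of degree $-1$ is zero. Multiplication by $w(\kappa-d\hbar)$ maps $A_{d-1}$ to $A_d$, and only finitely many terms of $L$ contribute in each degree. This proves the first part.

For the second, note that $q^dc(D,\hbar)G\equiv q^dc(p,\hbar)$ modulo $q^{d+1}$. Start with $D^kG$. For $d=1,2,\dots$ in turn, subtract $q^dc_d(D,\hbar)G$, where $c_d(p,\hbar)$ is the polynomial part of the current coefficient of $q^d$.
\end{proof}

\subsection{The Normalized Extension}

For homogeneous series there is a recursion on the height. Since $w(p)=0$, coefficients of high powers of $p$ are not well defined, so we state it using an indeterminate $x$.

Let $\Lambda$ be the ring of symmetric polynomials in the $\lambda_i$. Give $x$, $\hbar$ and the $\lambda_i$ degree one, and $t$ and $q$ degree zero. Say that $W_k$ has \emph{type $k$} if it is homogeneous of degree $k$ and
\[
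e^{xt/\hbar}\,W_k\in x^k+q\hbar^{-1}\Lambda[x][[\hbar^{-1},q]].
\]
Such a series has a unique expansion
\begin{equation}\label{expansion}
W_k=x^k+\sum_{m\ge1}\sum_{r=0}^{k+m}(-1)^m\,y^r_{k,m}(t)\,x^{k+m-r}\,\hbar^{-m},
\end{equation}
with $y^r_{k,m}(t)$ symmetric of degree $r$ in the $\lambda_i$.

The hypothesis of \cite[Theorem 4.5]{Ch} is that $HG[P]/\Omega$ has the form \eqref{expansion} with $k=0$ and $x=p$. For $P=F\star G$, this says that each $G_d$ with $d>0$ is a degree zero element of $\hbar^{-1}\Lambda[p][[\hbar^{-1}]]$. Lifting the $G_d$ from $p$ to $x$ turns it into the hypothesis of part 2 below.

\begin{theorem}\label{extension}
Let $P=F\star G$, with $F_0=G_0=1$, be $(0,0)$-Euler data such that $HG[P]=\Omega+O(\hbar^{-1})$.
\begin{enumerate}
\item There is exactly one extension of $P$ to $(0,1)$-Euler data $P^{0,k}$ with
\[
HG[P^{0,k}]=\Omega p^k+O(\hbar^{-1}).
\]
It is $P^{0,k}=F\star L_kG$, for any $L_k$ as in Lemma \ref{operator}.
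\item Suppose that $HG[P]=\Omega\,W_0|_{x=p}$ with $W_0$ of type $0$. Then $HG[P^{0,k}]=\Omega\,W_k|_{x=p}$, where $W_k$ has type $k$ and
\begin{equation}\label{recursion}
W_{k+1}=\frac1{(y^0_{k,1})'}\Big(-\hbar\,\partial_tW_k-\sum_{r=1}^{k+1}(y^r_{k,1})'\,W_{k+1-r}\Big).
\end{equation}
In particular, $y^0_{k+1,m}=(y^0_{k,m+1})'/(y^0_{k,1})'$ for all $k\ge0$ and $m\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The constant term $(L_kG)_0$ is polynomial in $\hbar$, so it equals $p^k$, and we may take $L_0=1$. By Lemma \ref{operator} and \eqref{hg}, the sequences $F\star L_kG$ form an extension with the required series. Any such extension has the form $F\star G^{(k)}$ with $G^{(k)}=p^k+O(\hbar^{-1})$. Lemma \ref{unique}, applied to $G^{(k)}-L_kG$, proves the first part.

For the second, suppose that $W_j$ has type $j$ for $j\le k$. The functions $a_r=(y^r_{k,1})'$ are degree $r$ elements of $\Lambda[[q]]$. Modulo $q$ we have $a_0\equiv1$ and $a_r\equiv0$ for $r>0$. By \eqref{expansion},
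\[
-\hbar\,\partial_tW_k=\sum_{r=0}^{k+1}a_r\,x^{k+1-r}+O(\hbar^{-1}),
\]
so \eqref{recursion} defines a series of type $k+1$. By induction, $W_k|_{x=p}=e^{-pt/\hbar}LG$ for some $L\in\cD$, and this $L$ is an admissible choice of $L_k$. Finally, setting all $\lambda_i=0$ in \eqref{recursion} removes the sum and leaves the formula for $y^0_{k+1,m}$.
\end{proof}

We call $P^{0,k}$ the \emph{normalized extension} of $P$. By uniqueness, it agrees with the extension of \cite{Ch} whenever the latter is defined.

\section{Mirror Theorems}

Let $V$ and $b$ be as in Section 3.1, and put $J=S^{(0)}$. The unmarked data is $\hat Q^{0,0}=J\star J$, with $J=1+O(\hbar^{-1})$. Let $L_k$ be the operators that Lemma \ref{operator} constructs from $J$.

\subsection{One Marking}

\begin{theorem}[One-Point Mirror Theorem]\label{one}
The $(0,1)$-Euler data of $V$ is the normalized extension of its unmarked data. That is,
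\[
\hat Q^{0,k}=J\star L_kJ\qquad\text{and}\qquad S^{(k)}=L_kJ.
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{factor} and \ref{operator}, the sequence $J\star(S^{(k)}-L_kJ)$ is polynomial. By \eqref{S}, we have $S^{(k)}-L_kJ=O(\hbar^{-1})$. Apply Lemma \ref{unique}.
\end{proof}

\begin{remark}
The theorem needs neither a splitting of $V$ into line bundles nor a bound on its degree. The recursion \eqref{recursion} applies in the Calabi--Yau case, where $b=e$ and $V$ is a sum of naturally linearized line bundles with $\deg V^+-\deg V^-=n+1$. Indeed, $e(V_d)/ev_1^*\Omega$ is then the Euler class of the $GL_{n+1}$-equivariant bundle $\ker(V_d\to ev_1^*V^+)\oplus ev_1^*V^-$, which has rank $(n+1)d$. The fibers of $ev_1$ have dimension $(n+1)d-1$. So by \eqref{S}, $J_d$ is a degree zero element of $\hbar^{-1}\Lambda[p][[\hbar^{-1}]]$.
\end{remark}

\subsection{Two Markings}

\begin{theorem}[Two-Point Mirror Theorem]\label{two}
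The $(1,1)$-Euler data of $V$ is
\[
\hat Q^{l,k}=L_lJ\star L_kJ.
\]
Thus it is glued by \eqref{euler} from the $(1,0)$-Euler data $L_lJ\star J$ and the $(0,1)$-Euler data $J\star L_kJ$, and
\[
HG[\hat Q^{l,k}]=p^l\,HG[\hat Q^{0,k}].
\]
\end{theorem}

\begin{proof}
Substitute Theorem \ref{one} into Lemma \ref{factor}, and use \eqref{hg}.
\end{proof}

This completes the proof of the three theorems of \cite{Ch}. By \eqref{S}, the two-point integrals \eqref{gw}, together with their descendants at one marking, are recovered from
\begin{equation}\label{recover}
\int_{\Mb_{0,2}(\pro^n,d)}\frac{b(V_d)\,ev_1^*p^l\,ev_2^*p^k}{-\hbar-\psi_1}=\int_{\pro^n}\Omega\,p^l\,(L_kJ)_d\qquad(d>0).
\end{equation}
For $k=1$, the coefficient of $-\hbar^{-1}$ is $d$ times the one-point integral.

\section{Applications}

\subsection{Sums of Line Bundles}

To express the mirror theorems in linear classes, one needs a formula for $J$. We prove one by the strategy of \cite{LLY}, with \eqref{div} in place of their uniqueness theorem. Mirror transformations are written as exponentials of differential operators, an idea taken from \cite{Gi15}; see \cite{CG,Ir2} for generalized mirror transformations.

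\begin{lemma}\label{exp}
If $F\star F$ is polynomial and $L\in q\cD$, then $e^{L/\hbar}F\star e^{L/\hbar}F$ is polynomial.
\end{lemma}

\begin{proof}
Let $L$ act on sequences by the rules \eqref{action}, so that $L(F\star G)=F\star LG$. Let $\sigma$ be the involution $X_d(\kappa,\hbar)\mapsto X_d(\kappa-d\hbar,-\hbar)$. It satisfies $(\sigma X)_d|_r=\overline{X_d|_{d-r}}$, so $\sigma(F\star G)=G\star F$. Since $\sigma$ is the identity modulo $\hbar$, the operator $K=\hbar^{-1}(L-\sigma L\sigma)$ preserves $\prod_dA_d$, and it raises $d$. For all $F,G\in\cS$,
\[
K(F\star G)=F\star(\hbar^{-1}LG)+(\hbar^{-1}LF)\star G.
\]
Hence $e^{L/\hbar}F\star e^{L/\hbar}F=e^K(F\star F)$ is polynomial.
\end{proof}

Let $V=\bigoplus_\mu\cO(\mu)\oplus\bigoplus_\nu\cO(-\nu)$ with its natural linearization, where $\mu$ and $\nu$ run over finite lists of positive integers. Let $b(x)$ be the polynomial giving $b$ on a line bundle with first Chern class $x$. Put $P_0=\Omega$ and
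\[
P_d=\prod_\mu\prod_{m=0}^{\mu d}b(\mu\kappa-m\hbar)\prod_\nu\prod_{m=1}^{\nu d-1}b(-\nu\kappa+m\hbar)\quad(d>0),\qquad
I=\sum_{d\ge0}q^d\,\frac{P_d|_0}{\Omega\,\phi_d}.
\]
Sorting the factors of $P_d|_r$ by the sign of the multiple of $\hbar$ in their arguments shows that $P=I\star I$.

\begin{theorem}\label{zero}
There is $L\in q\cD$ with $e^{L/\hbar}I=1+O(\hbar^{-2})$, and $J=e^{L/\hbar}I$ for any such $L$. Consequently
\[
\hat Q^{l,k}=L_le^{L/\hbar}I\star L_ke^{L/\hbar}I.
\]
\end{theorem}

\begin{proof}
Adding $q^dc(D,\hbar)$ to $L$ changes $e^{L/\hbar}I$ by $q^dc(p,\hbar)/\hbar$ modulo $q^{d+1}$. So $L$ can be chosen degree by degree. Write $\tilde I=e^{L/\hbar}I$. We also have $J=1+O(\hbar^{-2})$: in \eqref{S}, $ev_{1*}b(V_d)=0$, because both $V_d$ and $ev_1$ are pulled back from $\Mb_{0,1}(\pro^n,d)$.

Suppose that $J\equiv\tilde I$ modulo $q^d$, with $d\ge1$, and put $\Delta=J_d-\tilde I_d$. The class $(J\star J-\tilde I\star\tilde I)_d$ lies in $A_d$ by Lemma \ref{exp}. It vanishes on $Z_1,\dots,Z_{d-1}$ and restricts to $\Omega\phi_d\Delta$ on $Z_0$. By \eqref{div}, $w(p-d\hbar)\Delta\in H[\hbar]$. Thus $\Delta|_{p=\lambda_i}$ has at most simple poles, at $\hbar=0$ and at the points $h_j=(\lambda_i-\lambda_j)/d$ with $j\ne i$.

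We claim that there is no pole at $h_j$. The map $\varphi:M_d^{0,0}\to N_d$ is an isomorphism over the open set $U$ of tuples without a common zero. There $V_d$ splits, according to monomials in $z_0,z_1$, into line bundles with the classes $\mu\kappa-m\hbar$ and $-\nu\kappa+m\hbar$ that occur in $P_d$. So $\hat Q_d^{0,0}-P_d$ vanishes on $U$. Restrict it to the point of $U$ with $z_1^d$ in slot $i$, $z_0^d$ in slot $j$ and zeros elsewhere, and to the subtorus fixing this point. There $\kappa=\lambda_i=\lambda_j+d\hbar$. Hence $\phi_d\,(J_d-I_d)$ vanishes at $p=\lambda_i$, $\hbar=h_j$.

At $p=\lambda_i$, the polynomial $\phi_d$ has a simple zero at $h_j$, and $\phi_s$ has no zero there for $s<d$. So $J_d-I_d$ and the $I_s$ with $s<d$ are regular at $h_j$. Since $\tilde I_d-I_d$ is a combination of those $I_s$ with coefficients in $H[\hbar,\hbar^{-1}]$, the claim follows.

Therefore $\hbar\Delta$ is a polynomial in $\hbar$. It is also $O(\hbar^{-1})$, so $\Delta=0$. Induction on $d$ gives $J=\tilde I$, and Theorem \ref{two} gives the last formula.
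\end{proof}

\begin{remark}
If $b=e$ and $\sum\mu+\sum\nu\le n+1$, homogeneity allows every coefficient of $L$ to be taken of degree at most one in $(D,\hbar)$. Then $e^{L/\hbar}$ acts on $e^{-pt/\hbar}I$ by a change of the variable $t$ and multiplication by a scalar series. This is the mirror transformation of \cite{LLY}.
\end{remark}

\subsection{A Multiple Cover Formula}

Take $V=\cO(-1)^{\oplus(n+1)}$ and $b=e$. Then $I=1+O(\hbar^{-n-1})$, so we may take $L=0$ and $L_n=D^n$. In the nonequivariant limit,
\[
\Omega\,(D^nI)_d=\frac{(p-d\hbar)^n\prod_{m=1}^{d-1}(-p+m\hbar)^{n+1}}{\prod_{m=1}^d(p-m\hbar)^{n+1}}=\frac{(-1)^{(n+1)(d-1)}}{p-d\hbar}.
\]
Equation \eqref{recover} now gives the formula found in \cite{LLW} and \cite[Section 7.3]{Ch}:
\[
\int_{\Mb_{0,2}(\pro^n,d)}e(V_d)\,ev_1^*p^n\,ev_2^*p^n=\frac{(-1)^{(n+1)(d-1)}}{d}.
\]

\end{document}
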